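\documentclass{amsart}
\usepackage[margin=2.7cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theo}{Theorem}[section]
\newtheorem{prop}[theo]{Proposition}
\newtheorem{lemm}[theo]{Lemma}
\newtheorem{coro}[theo]{Corollary}
\theoremstyle{definition}
\newtheorem{defi}[theo]{Definition}
\newtheorem{rema}[theo]{Remark}
\newtheorem{exam}[theo]{Example}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\bk}{\mathbf{k}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\qb}[2]{\genfrac{[}{]}{0pt}{}{#1}{#2}}
\newcommand{\co}[1]{\langle #1\rangle\,}

\title[Triangular ice and Gelfand--Tsetlin patterns]{All Edge Weights for which Triangular Ice Corresponds to Gelfand--Tsetlin Patterns}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Yoshida proved that twenty-vertex configurations on a quadrangle are counted by weighted Gelfand--Tsetlin patterns with no three equal entries in a row. We extend this theorem to patterns with at most $r$ equal entries in a row, for every $r$, and to arbitrary west boundaries. The corresponding ice models allow several paths on a horizontal or diagonal edge, with $q$-binomial weights at a root of unity. We also prove a converse: we determine all non-negative edge weights for which such a correspondence holds. For the twenty-vertex model, the proof yields an ordinary bijection in place of a probabilistic one. As applications, we obtain for every $r$ a determinant formula for a free west boundary and a product formula for a fixed one. The cases $r=1$ and $r=2$ of the product formula are the numbers of vertically symmetric alternating sign matrices and Di Francesco's twenty-vertex numbers.
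\end{abstract}

\maketitle

\section{Introduction}

A \emph{twenty-vertex configuration} (\emph{$20$V configuration}) \cite{Kel,Bax} orients the edges of a piece of the triangular lattice so that three edges enter and three edges leave each vertex. We draw the lattice as $\Z^2$ with added northwest--southeast diagonals. The edges that point east, southeast or south then form osculating lattice paths.

Following work with Guitter \cite{DFG}, Di Francesco \cite{DF21} considered a quadrangle in which $n$ paths enter through consecutive horizontal edges in the west and leave through vertical edges in the south. He conjectured that the number of configurations is
\begin{equation}\label{eq:DF}
2^{n(n-1)/2}\prod_{j=0}^{n-1}\frac{(4j+2)!}{(n+2j+1)!}=1,\,4,\,60,\,3328,\dots,
\end{equation}
and Koutschan proved this \cite{KKS}. Fischer and Schreier-Aigner \cite{FSA} found the same numbers, and a one-parameter extension, in a weighted count of \emph{Gelfand--Tsetlin patterns} (\emph{GT patterns}). These are the integer arrays $(T_{i,j})_{1\le j\le i\le n}$ with $T_{i+1,j}\le T_{i,j}\le T_{i+1,j+1}$. Yoshida \cite{Yos} explained the coincidence by a probabilistic bijection. It applies whenever the paths enter through horizontal edges, consecutive or not.

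We state his theorem in a setting that leaves room for other weights. Let $\bk=(k_1\le\dots\le k_n)$ be a sequence of integers. Consider $n$ paths with east, southeast and south steps that start at $(1,k_1),\dots,(1,k_n)$. No two paths may share a vertical edge, and one path runs off to the south in each of the columns $1,\dots,n$. An \emph{ice configuration} with \emph{west boundary} $\bk$ records the number of paths on each edge. Given sequences $\alpha,\beta,w$ with $\alpha_0=\beta_0=w_0=1$, we define two enumerations.
\begin{itemize}
\item $Z(\bk)$ is the weighted number of ice configurations with west boundary $\bk$. A horizontal edge with $m$ paths contributes the factor $\alpha_m$, and a diagonal edge with $m$ paths contributes $\beta_m$.
\item $F(\bk)$ is the weighted number of GT patterns with bottom row $\bk$. In each row other than the bottom row, each value that occurs exactly $m$ times contributes the factor $w_m$.
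\end{itemize}
The main theorem of \cite{Yos} says that $Z(\bk)=F(\bk)$ for strictly increasing $\bk$ when
\begin{equation}\label{eq:Yoshida}
\alpha=\beta=(1,1,0,0,\dots),\qquad w=(1,2,2,0,\dots).
\end{equation}
For these weights, $F(\bk)$ is $2^{-n}$ times the weighted count of \cite{FSA}.

Our first aim is to find the full extent of this identity. For an integer $h\ge2$, put
\[
\gamma=\frac{\pi}{h},\qquad [u]=\frac{\sin\gamma u}{\sin\gamma},\qquad [m]!=[1][2]\cdots[m],\qquad \qb{d}{m}=\frac{[d]!}{[m]!\,[d-m]!}\quad(0\le m\le d<h).
\]
These binomial coefficients are positive. We set $\qb dm=0$ if $m<0$ or $m>d$.

\begin{theo}\label{theo:main}
Let $a,b$ be non-negative integers with $r=a+b\ge1$, let $h=r+2$, and let
\begin{equation}\label{eq:weights}
\alpha_m=\qb am,\qquad \beta_m=\qb bm,\qquad w_m=\qb rm .
\end{equation}
Then, for every weakly increasing sequence $\bk$ of $n$ integers,
\[
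Z(\bk)=[a+1]^{\binom n2}\,F(\bk).
\]
\end{theo}

Here $w_m=[m+1]$ for $m\le r+1$, and only patterns with at most $r$ equal entries in each row above the bottom row contribute. For $a=b=1$ we have $[2]=\sqrt2$. Giving one factor $\sqrt2$ to each of the $\binom n2$ entries above the bottom row turns \eqref{eq:weights} into \eqref{eq:Yoshida}.

The next theorem shows that there are no further identities of this kind with a bounded number of paths per edge, and it also settles the unbounded case. A \emph{weight sequence} is a sequence of non-negative reals $x_m$ with $x_0=1$ and $x_1>0$, in which $x_m=0$ implies $x_{m+1}=0$. \emph{Rescaling} means replacing $(\alpha_m,\beta_m,w_m)$ by $(s^m\alpha_m,s^m\beta_m,t^mw_m)$ with $s,t>0$. It multiplies $Z(\bk)$ by $s^{\binom n2}$ and $F(\bk)$ by $t^{\binom n2}$.

\begin{theo}\label{theo:converse}
Let $\alpha,\beta,w$ be weight sequences. There are constants $C_n$ with $Z(\bk)=C_nF(\bk)$ for all $n$ and all weakly increasing $\bk\in\Z^n$ if and only if, after rescaling, one of the following holds.
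\begin{enumerate}
\item[(a)] The weights are given by \eqref{eq:weights} for some integers $a,b\ge1$.
\item[(b)] No $w_m$ vanishes, and there are real numbers $p,\eta$ such that
\begin{equation}\label{eq:generic}
\alpha_m=\prod_{j=0}^{m-1}(p-\epsilon_j),\qquad \beta_m=\prod_{j=0}^{m-1}(1-p-\epsilon_j),\qquad w_m=\prod_{j=0}^{m-1}(1-\epsilon_j),
\end{equation}
where $\epsilon_0=0$ and $\epsilon_{j+1}=\eta/(1-\epsilon_j)$.
\end{enumerate}
If $\alpha$ and $\beta$ both have finite support, then only \textup{(a)} can occur.
\end{theo}

For the $20$V model itself, Theorem~\ref{theo:main} removes the restriction that the diagonal edges in the west are unused, and its proof is bijective. A \emph{marked pattern} is a GT pattern with no three equal entries in a row, in which every distinct value of every row other than the bottom row carries a mark $0$ or $1$.

\begin{coro}\label{coro:20V}
Consider the quadrangle $\{(i,j):1\le i\le n,\ 2-i\le j\le M\}$. Among the $2M$ horizontal and diagonal boundary edges to the west of the points $(1,j)$, let any $n$ be incoming and the others outgoing. Let the remaining boundary edges be outgoing in the north and the south, and incoming in the east. Let $\bk$ list the heights $j$ at which the incoming west edges arrive. Then there is an explicit bijection between the $20$V configurations on this domain and the marked patterns with bottom row $\bk$.
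\end{coro}

Our second aim is to extend the two enumeration formulas attached to Yoshida's theorem. He combined it with \cite{FSA} to obtain a product formula for a free west boundary \cite[Theorem~1.2]{Yos}. In the setting of Theorem~\ref{theo:main}, put $d_j=b$ for odd $j$ and $d_j=a$ for even $j$. Let $m_j(\bk)$ be the multiplicity of $j$ in $\bk$, and define
\[
Z^{\mathrm{free}}_{M,n}=\sum_{1\le k_1\le\dots\le k_n\le M}Z(\bk)\prod_{j=1}^M\qb{d_j}{m_j(\bk)}.
\]
If $a=b$, this means that the horizontal west edges at heights $1,\dots,M$ are free and carry their usual weights. For $a=b=1$ it is Yoshida's sum. For even $M$ and any $a,b$, it means that the edges leaving $(0,2),(0,4),\dots,(0,M)$ towards the first column are free. We write $\co{t^d}f$ for the coefficient of $t^d$ in $f$.

\begin{theo}\label{theo:free}
Take the weights \eqref{eq:weights}. Let $M\ge1$, suppose that $M$ is even or $a=b$, and put $\theta=\tan^2\gamma$. Then
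\[
Z^{\mathrm{free}}_{M,n}=\bigl([a+1]\cos\gamma\bigr)^{\binom{n+1}2}\det_{0\le i,k<n}\Bigl(\co{t^{2i+1-k}}(1+t)^{M+k}(1-\theta t)^{n-1-k}\Bigr).
\]
For $r\ge3$ and $n=2$, this polynomial in $M$ has irrational roots.
\end{theo}

So the factorization into Pochhammer symbols in \cite{FSA,Yos} does not extend to $r\ge3$. In contrast, \eqref{eq:DF} extends to every $r$.

\begin{theo}\label{theo:fixed}
Under the assumptions of Theorem~\ref{theo:free}, let $\bk$ contain each $j\in\{1,\dots,M\}$ exactly $d_j$ times, so that $n=rM/2$. Then
\[
Z(\bk)=[a+1]^{\binom{n+1}2}\,[r]!^{\binom M2}\,B_{r,M},\qquad
B_{r,M}=\Bigl(\frac2h\Bigr)^{\frac M2-1}\frac{\prod_{j=1}^{M+n-1}\frac{(2j)!}{2}}{\prod_{j=1}^{M-1}(hj-1)!\;\prod_{j=0}^{n}(M+2j-1)!}.
\]
\end{theo}

For $a=b=1$ this is another form of \eqref{eq:DF}. For $(a,b)=(0,1)$ it counts monotone triangles with bottom row $(1,3,\dots,2n-1)$, that is, vertically symmetric alternating sign matrices \cite{Kup}. For even $M$, the number $B_{r,M}$ is the number $A_V^{(r+1)}(M/2)$ that Di Francesco \cite{DF05} obtained from a sum rule for the boundary $q$KZ equation. Theorem~\ref{theo:fixed} thus expresses these numbers as positively weighted enumerations.

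Several tools come from earlier work. We replace the Yang--Baxter moves of \cite{DF21,Yos} by a star--triangle relation for height functions. It is a specialization of the $q$-Pfaff--Saalsch\"utz sum, which Bazhanov and Sergeev \cite{BS} have also used as a star--triangle relation. Deducing commutation relations from such an identity is a classical method \cite{Bax}. Theorem~\ref{theo:free} uses Borodin's symmetrization formula \cite{Bor} and a bounded Littlewood identity, whose case $a=b=1$ is due to Fischer \cite{Fis}. See \cite{FG,GK} for other Littlewood identities for Borodin's functions. Theorem~\ref{theo:fixed} exploits Fourier modes that vanish at a root of unity, an idea of Stroganov \cite{Str} and Okada \cite{Oka}.

\textbf{The plan of the paper is the following.}
Section~\ref{sec:objects} describes both enumerations by transfer matrices. Section~\ref{sec:star} proves a commutation relation between these matrices. It also covers vertical edges with several paths and arbitrary east boundaries. Section~\ref{sec:weights} determines the possible weights. Sections~\ref{sec:free} and~\ref{sec:fixed} treat the free and the fixed west boundary. Section~\ref{sec:proofs} completes the proofs of the results above.

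\section{Ice configurations and transfer matrices}\label{sec:objects}

We identify weakly increasing integer sequences with finite multisets. For such a multiset $\lambda$, let $|\lambda|$ be the number of its entries, and let the \emph{height} $H_j(\lambda)$ be the number of its entries greater than $j$. Exponents denote multiplicities, so $(0^2,1)=(0,0,1)$.

In this section and the next, a vertical edge may carry up to $c$ paths, where $c\ge1$. It has weight $v_m$ if it carries $m$ paths, where $v_0=v_c=1$ and $v_m=0$ for $m>c$. The introduction concerns the case $c=1$. All weights with negative index are $0$.

\begin{defi}
Direct the edges of the triangular lattice on $\{1,\dots,n\}\times\Z$ to the east, southeast and south. Let $|\bk|=cn$. An \emph{ice configuration} with west boundary $\bk$ is a flow with values in $\Z_{\ge0}$ and the following properties.
\begin{enumerate}
\item The flow is conserved at every vertex, where $(1,j)$ receives an extra inflow $m_j(\bk)$.
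\item Only finitely many horizontal and diagonal edges carry flow.
\item The flow on vertical edges is at most $c$. It is $0$ far to the north and $c$ far to the south.
\end{enumerate}
Its weight is the product of its edge weights, and $Z(\bk)$ is the sum of the weights of all configurations.
\end{defi}

Suppose that the flow enters a column from the west at the multiset of heights $\lambda$, leaves it to the east at $\mu$, and enters the next column at $\nu$. Then $|\lambda|-c=|\mu|=|\nu|$, and conservation determines the flow on each edge:
\begin{itemize}
\item the vertical edge from height $j+1$ to height $j$ carries $H_j(\lambda)-H_j(\mu)$;
\item the diagonal edge from height $j+1$ to height $j$ carries $H_j(\mu)-H_j(\nu)$;
\item the horizontal edge at height $j+1$ carries $H_j(\nu)-H_{j+1}(\mu)$.
\end{itemize}
We therefore define matrices $I$ and $U$ and a diagonal matrix $W$, indexed by multisets, by
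\[
I(\lambda,\mu)=\prod_j v_{H_j(\lambda)-H_j(\mu)},\qquad
U(\mu,\nu)=\prod_j\alpha_{H_j(\nu)-H_{j+1}(\mu)}\,\beta_{H_j(\mu)-H_j(\nu)},\qquad
W(\mu)=\prod_j w_{m_j(\mu)}.
\]
Here $I(\lambda,\mu)=0$ unless $|\lambda|=|\mu|+c$, and $U(\mu,\nu)=0$ unless $|\mu|=|\nu|$.

If $I(\lambda,\mu)\neq0$, all entries of $\mu$ lie between $\min\lambda$ and $\max\lambda$. The matrix $U$ lowers some number $e_j$ of the copies of each value $j$ by one, with weight $\prod_j\alpha_{m_j(\mu)-e_j}\beta_{e_j}$. So each row of these matrices has finite support. We have
\begin{equation}\label{eq:transfer}
Z(\bk)=(IU)^n(\bk,\emptyset),\qquad F(\bk)=(IW)^n(\bk,\emptyset).
\end{equation}
For $c=1$ the second formula holds because $I(\lambda,\mu)$ is the indicator function of $\lambda_1\le\mu_1\le\lambda_2\le\cdots$. For $c>1$ we take it as the definition of $F$. It is then a partition function on the square lattice, whose configurations are of the kind studied in \cite{BK}. We regard $Z$ and $F$ as column vectors, with $Z(\emptyset)=F(\emptyset)=1$.

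\begin{exam}\label{exam:96}
Take \eqref{eq:weights} with $a=b=2$ and $c=1$. Then $h=6$ and $w=(1,\sqrt3,2,\sqrt3,1,0,\dots)$. From \eqref{eq:transfer} we get $F(1,1)=\sqrt3$, $F(1,2)=2\sqrt3$, $F(1,1,2)=F(1,2,2)=8\sqrt3$ and $F(1,1,2,2)=96$. Theorem~\ref{theo:main} gives $Z(1,1,2,2)=2^6\cdot96$. This agrees with the value $[3]^{10}\,[4]!\,B_{4,2}=2^{10}\cdot 6$ in Theorem~\ref{theo:fixed}.
\end{exam}

\section{Star--triangle moves and a commutation relation}\label{sec:star}

In this section $a,b\ge0$ and $c\ge1$ are integers, $r=a+b$ and $h=a+b+c+1$. We take $\alpha,\beta,w$ as in \eqref{eq:weights}, with this $h$, and $v_m=\qb cm$. Since $[h-u]=[u]$, we have
\begin{equation}\label{eq:reflection}
[m]!\,[h-1-m]!=[h-1]!\qquad(0\le m\le h-1).
\end{equation}
Put
\[
\tau=\frac{[h-1]!}{[a]!\,[b]!\,[c]!}=\qb{a+c}{c}.
\]

\subsection{The star--triangle relation}

\begin{lemm}\label{lemm:star}
For all integers $x,y,z$,
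\[
\sum_{t\in\Z}\qb a{t-x}\qb b{t-y}\qb c{t-z}=\frac1\tau\qb{a+b}{a+x-y}\qb{b+c}{b+y-z}\qb{c+a}{c+z-x}.
\]
\end{lemm}

\begin{proof}
We prove this for all non-negative $a,b,c$ with sum $h-1$. Both sides vanish if two of the intervals $\{x,\dots,x+a\}$, $\{y,\dots,y+b\}$, $\{z,\dots,z+c\}$ are disjoint, so assume that they meet pairwise. Both sides are symmetric in the pairs $(a,x)$, $(b,y)$, $(c,z)$, so we may assume that $z\le x,y$. Then $x-z$ and $y-z$ lie in $\{0,\dots,c\}$.

Write $P_m(C)=[C][C-1]\cdots[C-m+1]/[m]!$. For $0\le N\le a+b$, the $q$-Pfaff--Saalsch\"utz sum \cite[Section~3.3]{And}, written with symmetric $q$-numbers, states that
\begin{equation}\label{eq:PS}
\sum_{k=0}^a\qb ak\qb b{N-k}P_{a+b}(C+k)=P_{a+b-N}(C)\,P_N(C-b+N).
\end{equation}
No denominator vanishes at our root of unity, because $a+b<h$. Take $k=t-x$, $N=b+y-x$ and $C=a+b+x-z$.

Then $C+k=a+b+m$, where $m=t-z$ lies in $\{0,\dots,a+c\}$. If $m\le c$, then $P_{a+b}(a+b+m)=\qb cm$ by \eqref{eq:reflection}. If $m>c$, its numerator contains $[h]=0$. So the left side of \eqref{eq:PS} is the sum in the lemma. By \eqref{eq:reflection}, the right side is
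\[
\frac{[h-1]!^2}{[a+x-y]!\,[b+y-x]!\,[b+y-z]!\,[c+z-y]!\,[c+z-x]!\,[a+x-z]!}.
\]
This is the claimed value, since $[a+b]!\,[b+c]!\,[c+a]!=\tau\,[h-1]!^2$ by \eqref{eq:reflection}.
\end{proof}

\subsection{The commutation relation}

\begin{prop}\label{prop:commute}
We have $UIW=\tau\,WIU$.
\end{prop}

\begin{proof}
Let $|\lambda|=|\mu|+c$, and put $L_j=H_j(\lambda)$ and $N_j=H_j(\mu)$. Choose $J$ so that all entries of $\lambda$ and $\mu$ lie in $\{-J+1,\dots,J\}$. We claim that
\begin{align}
(UI)(\lambda,\mu)&=\prod_{j=-J}^{J}\ \sum_{t_j\in\Z}\qb a{t_j-L_{j+1}}\qb b{L_j-t_j}\qb c{t_j-N_j},\label{eq:UI}\\
(IU)(\lambda,\mu)&=\prod_{j=-J}^{J}\ \sum_{t_j\in\Z}\qb a{N_{j-1}-t_j}\qb b{t_j-N_j}\qb c{L_j-t_j}.\label{eq:IU}
\end{align}
Here the $t_j$ are the heights of the intermediate multiset. A non-zero term requires $L_{j+1}\le t_j\le L_j$ in the first case and $N_j\le t_j\le N_{j-1}$ in the second. So $(t_j)_{j\in\Z}$ is automatically the height sequence of a multiset of the correct size, and the $t_j$ can be summed independently. The sums with $|j|>J$ equal $1$. This proves the claim.

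Put
\[
\sigma_j=\frac1\tau\qb{b+c}{L_j-N_j},\qquad \rho_j=\qb{a+c}{c+N_j-L_{j+1}}.
\]
Apply Lemma~\ref{lemm:star} with $(x,y,z)=(L_{j+1},L_j-b,N_j)$ in \eqref{eq:UI}, and with $(x,y,z)=(N_{j-1}-a,N_j,L_j-c)$ in \eqref{eq:IU}. The $j$-th factors become
\[
\qb r{L_j-L_{j+1}}\sigma_j\,\rho_j\qquad\text{and}\qquad \qb r{N_{j-1}-N_j}\sigma_j\,\rho_{j-1},
\]
respectively. Now $\rho_J=\tau$ and $\rho_{-J-1}=1$. With $R=\prod_{j=-J}^J\sigma_j\prod_{j=-J}^{J-1}\rho_j$, we get $(UI)(\lambda,\mu)=\tau W(\lambda)R$ and $(IU)(\lambda,\mu)=W(\mu)R$. The proposition follows.
\end{proof}

\begin{theo}\label{theo:abc}
For every multiset $\bk$ with $|\bk|=cn$,
\begin{equation}\label{eq:eigen}
(UF)(\bk)=\tau^n\,W(\bk)F(\bk)\qquad\text{and}\qquad Z(\bk)=\tau^{\binom n2}F(\bk).
\end{equation}
\end{theo}

\begin{proof}
Proposition~\ref{prop:commute} gives $U(IW)^n=\tau^n(WI)^nU$. The columns of $U$ and $W$ indexed by $\emptyset$ agree, and the first formula follows. The second follows by induction on $n$: on multisets of size $cn$ we have
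\[
Z=IUZ=\tau^{\binom{n-1}2}IUF=\tau^{\binom{n-1}2+n-1}IWF=\tau^{\binom n2}F.\qedhere
\]
\end{proof}

\begin{rema}
The east boundary can be prescribed as well. Restrict all matrices to multisets with multiplicities at most $r$, which loses no non-zero entry of $U$ or $W$, and put $D=W^{-1}U$. Proposition~\ref{prop:commute} reads $D(IW)=\tau(IW)D$, so that
\[
(IU)^n=\tau^{\binom n2}(IW)^nD^n .
\]
The $(\lambda,\nu)$ entry on the left counts configurations with west boundary $\lambda$ and east boundary $\nu$.

The matrix $D$ has the form of a transition matrix of Povolotsky's chipping model \cite{Pov}, up to a complex normalization. For $c=1$, the first formula in \eqref{eq:eigen} is an eigenrelation of the type known for that model; see also \cite{Bor}.
\end{rema}

\section{The weights that admit a correspondence}\label{sec:weights}

From now on $c=1$. For real $p,\eta$, denote the sequences \eqref{eq:generic} by $\alpha^*,\beta^*,w^*$, and the associated matrices and vector by $U^*,W^*,F^*$. If the sequences are defined up to index $n-1$ and $w^*_{n-1}\ne0$, then they are defined up to index $n$.

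\begin{lemm}\label{lemm:generic}
Suppose that $\alpha^*,\beta^*,w^*$ are defined up to index $n$. If $|\mu|\le n+1$ and all multiplicities of $\mu$ are at most $n$, then
\begin{equation}\label{eq:starred}
(U^*F^*)(\mu)=W^*(\mu)F^*(\mu).
\end{equation}
\end{lemm}

\begin{proof}
The equation involves only weights of index at most $n$. The difference of its two sides is a polynomial in $p$ whose coefficients are rational functions of $\eta$.

Let $h\ge n+2$ and $a+b=r=h-2$, and put
\[
\eta=\frac1{[2]^2},\qquad p=\frac{[a]}{[2][a+1]},\qquad\text{so that}\qquad 1-p=\frac{[b]}{[2][b+1]}.
\]
For $0\le j\le r$ we obtain, by induction on $j$,
\begin{equation}\label{eq:eps}
\epsilon_j=\frac{[j]}{[2][j+1]},\qquad 1-\epsilon_j=\frac{[j+2]}{[2][j+1]},\qquad p-\epsilon_j=\frac{[a-j]}{[2][a+1][j+1]}.
\end{equation}
Note that $[b+1]=[a+1]$. If $a\in\{0,\dots,r\}$, it follows that up to index $r+1$ the starred weights are the weights \eqref{eq:weights}, rescaled by $s=1/([2][a+1])$ and $t=1/[2]$. Since $\tau=[a+1]$, equation \eqref{eq:starred} then follows from \eqref{eq:eigen}.

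The values of $\eta$ for different $h$ are distinct, and for each $h$ we have $h-1$ distinct values of $p$. Hence the difference vanishes identically.
\end{proof}

\begin{prop}\label{prop:unique}
Let $\alpha,\beta,w$ be weight sequences with $\alpha_1+\beta_1=w_1=1$, and suppose that $Z(\bk)=C_{|\bk|}F(\bk)$ for all $\bk$. Put $p=\alpha_1$ and $\eta=1-w_2$. Then the following hold for all $n\ge1$.
\begin{enumerate}
\item If $w_n>0$, then $\alpha_i\beta_j>0$ for some $i,j$ with $i+j=n$.
\item If $w_{n-1}>0$, then $\alpha^*,\beta^*,w^*$ are defined up to index $n$ and agree with $\alpha,\beta,w$ up to that index.
\end{enumerate}
\end{prop}

\begin{proof}
Both $Z$ and $F$ are positive on strictly increasing sequences, so $C_n>0$. The matrix $I$ is injective on functions $g$ of multisets of size $n$. Indeed, $(Ig)(\mu_1,\mu_1,\mu_2,\dots,\mu_n)$ equals $g(\mu)$ plus values of $g$ at multisets with the same minimum and a smaller sum. Since $Z=IUZ$ and $F=IWF$ on multisets of size $n+1$, we conclude that
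\begin{equation}\label{eq:kappa}
(UF)(\mu)=\kappa_{|\mu|}\,W(\mu)F(\mu),\qquad\text{where }\kappa_n=C_{n+1}/C_n>0 .
\end{equation}
We have $F(k^n)=w_1\cdots w_{n-1}$ for every $k$. So (1) follows by taking $\mu=(1^n)$.

We prove (2) by induction on $n$. The case $n=1$ is clear. Let $n\ge2$ and $w_{n-1}>0$. By induction the weights agree up to index $n-1$, so the starred weights are defined up to index $n$. We compare \eqref{eq:kappa} with \eqref{eq:starred} for suitable $\mu$.

We have $F(\nu)=F^*(\nu)$ if $|\nu|\le n$. If $n=2$, this also holds for $|\nu|=3$, since $w_2=w_2^*$ by the choice of $\eta$. If $n\ge3$ and $|\nu|=n+1$, the weight $w_n$ occurs only when the row above $\nu$ is constant. Hence
\begin{equation}\label{eq:diff}
F(\nu)-F^*(\nu)=\begin{cases}(w_n-w_n^*)F(0^n)&\text{if }\nu_2=\dots=\nu_n,\\0&\text{otherwise.}\end{cases}
\end{equation}

\emph{Step 1: $\kappa_m=1$ for $m\le n+1$.} Take $\mu=(2,4,\dots,2m)$. Every $\nu$ with $U(\mu,\nu)\ne0$ is strictly increasing. So all terms of \eqref{eq:kappa}, apart from $\kappa_m$, agree with those of \eqref{eq:starred}. Since $W(\mu)F(\mu)>0$, we get $\kappa_m=1$.

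\emph{Step 2: $w_n=w_n^*$.} We may assume that $n\ge3$. By (1), there are $i,j$ with $i+j=n-1$ and $\alpha_i\beta_j>0$. Since $\alpha$ and $\beta$ are weight sequences, we may choose $i,j\ge1$. Take $\mu=(-3,0^i,1^j,4)$. A multiset $\nu$ obtained from $\mu$ by lowering entries has $\nu_2=\dots=\nu_n$ exactly when all the $1$s and none of the $0$s are lowered. The sum of $U(\mu,\nu)$ over these $\nu$ is $(\alpha_1+\beta_1)^2\alpha_i\beta_j=\alpha_i\beta_j$. Subtracting \eqref{eq:starred} from \eqref{eq:kappa} and using \eqref{eq:diff} gives $\alpha_i\beta_j(w_n-w_n^*)F(0^n)=0$. Hence $w_n=w_n^*$.

\emph{Step 3: $\alpha_n=\alpha_n^*$ and $\beta_n=\beta_n^*$.} Now $F=F^*$ on all multisets of size at most $n+1$. Put $f(d)=F(0^n,d)$. This function is strictly increasing on $d\ge0$, because $f(d)-f(d-1)=w_{n-1}F(0^{n-1},d)>0$. Subtracting \eqref{eq:starred} from \eqref{eq:kappa} for $\mu=(1^n)$ and for $\mu=(1^n,3)$ gives
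\begin{gather*}
(\alpha_n-\alpha_n^*)+(\beta_n-\beta_n^*)=0,\\
(\alpha_n-\alpha_n^*)\bigl(\alpha_1f(2)+\beta_1f(1)\bigr)+(\beta_n-\beta_n^*)\bigl(\alpha_1f(3)+\beta_1f(2)\bigr)=0 .
\end{gather*}
The two coefficients in the second equation are different, so both differences vanish.
\end{proof}

\section{A determinant for the free west boundary}\label{sec:free}

In this section and the next we use the weights \eqref{eq:weights}, with $h=r+2$. Put $\zeta=e^{\mathrm{i}\gamma}$, $\zeta^u=e^{\mathrm{i}\gamma u}$ and
\[
\phi(u)=\frac{[u+1]}{[u]},\qquad X(u)=\frac{[1-u]}{[1+u]},\qquad Y(u)=[u][u+1].
\]

\subsection{A symmetrization formula}

Consider sequences $P=(P_n)_{n\ge0}$ in which $P_n$ is a symmetric meromorphic function of $n$ variables. We write $P(S)$ for the value on a set $S$ of variables. The \emph{shuffle product} (see \cite{FO}) is
\[
(P*Q)(S)=\sum_{S=A\sqcup B}P(A)\,Q(B)\prod_{u\in A,\ u'\in B}\phi(u-u').
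\]
It is associative and has a unit $\mathbf 1$, and every $P$ with $P(\emptyset)=1$ is invertible. For a function $f$ of one variable, define $P\{f\}(S)=P(S)\prod_{u\in S}f(u)$. Then $(P*Q)\{f\}=P\{f\}*Q\{f\}$. Let $\mathbf e$ take the value $1$ on one-element sets and $0$ on all other sets.

\begin{lemm}\label{lemm:Borodin}
Let $\bk$ have $n$ non-negative entries and multiplicities at most $r$. Then $F(\bk)$ is the limit of
$\bigl(\mathbf e\{X^{k_1}\}*\dots*\mathbf e\{X^{k_n}\}\bigr)(u_1,\dots,u_n)$
as all $u_i\to0$.
\end{lemm}

\begin{proof}
Borodin \cite[Definition~2.1]{Bor} uses the vertex weights
\begin{align*}
\mathsf w_x(m,0,m,0)&=\frac{1-sq^mx}{1-sx}, & \mathsf w_x(m,1,m,1)&=\frac{x-sq^m}{1-sx},\\
\mathsf w_x(m+1,0,m,1)&=\frac{(1-s^2q^m)x}{1-sx}, & \mathsf w_x(m,1,m+1,0)&=\frac{1-q^{m+1}}{1-sx}.
\end{align*}
For a GT pattern with rows $T_0=\emptyset,T_1,\dots,T_n=\bk$, put $e_{i,j}=H_j(T_i)-H_j(T_{i-1})$. His symmetrization formula \cite[(1.2) and Section~5]{Bor} is the identity of rational functions
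\begin{multline*}
\sum_T\prod_{i=1}^n\prod_{j\ge0}\mathsf w_{x_i}\bigl(m_j(T_{i-1}),e_{i,j-1},m_j(T_i),e_{i,j}\bigr)\\
=\prod_{i=1}^n\frac{1-q}{1-sx_i}\sum_{\sigma\in S_n}\sigma\Biggl(\prod_{i<l}\frac{x_l-qx_i}{x_l-x_i}\prod_{i=1}^n\Bigl(\frac{x_i-s}{1-sx_i}\Bigr)^{k_i}\Biggr).
\end{multline*}
Set $s=q=\zeta^2$ and $x_i=\zeta^{2u_i}$. The two fractions inside the symmetrization become $\zeta\phi(u_i-u_l)$ and $X(u_i)$. So the right side is $\zeta^{\binom n2}$ times the shuffle product, times a factor that tends to $1$.

At $x=1$, each of the four vertex weights equals $\zeta^{m'}[m'+1]$, where $m'$ is its first argument. So the left side tends to
\[
\zeta^{\binom n2}\sum_T\prod_{i<n}\prod_j[m_j(T_i)+1].
\]
A multiplicity grows by at most one from a row to the row above it. Hence a pattern with a multiplicity greater than $r$ has a factor $[r+2]=0$, and the last sum is $F(\bk)$.
\end{proof}

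\subsection{Summing over the boundary}

Define $E^\pm(S)=\prod_{\{u,u'\}\subseteq S}\phi(\pm(u+u'))$, where the product runs over two-element subsets. For a function $f$, put $\bar f(u)=f(-u)$ and $\Sigma_f=E^+\{f\}*E^-\{\bar f\}$. Explicitly,
\begin{equation}\label{eq:signs}
\Sigma_f(u_1,\dots,u_n)=\sum_{\delta\in\{\pm1\}^n}\prod_if(\delta_iu_i)\prod_{i<l}\phi(\delta_iu_i+\delta_lu_l).
\end{equation}
We have $Y(u)-Y(u')=[u-u'][u+u'+1]$ and $[u]^2-[u']^2=[u-u'][u+u']$. So for $f(u)=g(u)/[2u]$, the Vandermonde determinant gives
\begin{equation}\label{eq:bialternant}
\Sigma_f(u_1,\dots,u_n)=\frac{\det_{1\le i\le n,\ 0\le k<n}\bigl(g(u_i)Y(u_i)^k-g(-u_i)Y(-u_i)^k\bigr)}{\prod_i[2u_i]\prod_{i<l}\bigl([u_l]^2-[u_i]^2\bigr)}.
\end{equation}
The next lemma is a form of an identity of Macdonald \cite{Mac72}. We include the short proof.

\begin{lemm}\label{lemm:Macdonald}
If $f(u)=[x+u][y-u]/[2u]$, then $\Sigma_f(u_1,\dots,u_n)=\prod_{j=0}^{n-1}[y-x-j]$.
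\end{lemm}

\begin{proof}
Each entry of the determinant in \eqref{eq:bialternant} is a Laurent polynomial in $\zeta^{2u_i}$ that is odd in $u_i$. It is therefore $[2u_i]$ times a polynomial in $[u_i]^2$. Hence $\Sigma_f$ is a polynomial in the $[u_i]^2$. As $\zeta^{u_n}\to\infty$, we have
\[
f(\pm u_n)\to\mp\frac{\zeta^{\pm(x-y)}}{\zeta-\zeta^{-1}},\qquad \phi(u\pm u_n)\to\zeta^{\pm1}.
\]
By \eqref{eq:signs}, the polynomial has the finite limit $[y-x-n+1]\,\Sigma_f(u_1,\dots,u_{n-1})$. So it does not depend on $u_n$ and equals this limit. The lemma follows by induction.
\end{proof}

We use the local coordinate $z=\gamma u/\sin\gamma$, so that $[u]=z+O(z^3)$. Define
\begin{equation}\label{eq:Lambda}
\Lambda_{M,n}=\det_{0\le i,k<n}\Bigl(\co{z^{2i+1}}[1+u]^MY(u)^k\Bigr).
\end{equation}
Multiplying all $n$ functions in this determinant by the same even power series with constant term $1$ is a unitriangular row operation. It therefore leaves the determinant unchanged.

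\begin{prop}\label{prop:free}
If $M$ is even or $a=b$, then $Z^{\mathrm{free}}_{M,n}=[a+1]^{\binom{n+1}2}\Lambda_{M,n}$.
\end{prop}

\begin{proof}
By \cite[Chapter~III, (1.4)]{Mac}, the shuffle power $\mathbf e^{*m}$ takes the value $[m]!$ on $m$-element sets. So $G_d=\sum_m\qb dm\mathbf e^{*m}$ takes the value $[d][d-1]\cdots[d-m+1]$ on such sets. By Lemma~\ref{lemm:Borodin} and Theorem~\ref{theo:abc},
\begin{equation}\label{eq:product}
Z^{\mathrm{free}}_{M,n}=[a+1]^{\binom n2}\lim_{u_i\to0}\bigl(G_{d_1}\{X\}*G_{d_2}\{X^2\}*\dots*G_{d_M}\{X^M\}\bigr)(u_1,\dots,u_n).
\end{equation}

We show that this product telescopes. Put
\[
f_j(u)=X(u)^j\,\frac{[1+u][d_j+1-u]}{[2u]}.
\]
Since $(d_j+1)+(d_{j+1}+1)=h$, we have $[d_j+1+u]=[d_{j+1}+1-u]$. Lemma~\ref{lemm:Macdonald} with $x=1$ and $y=d_j+1$ therefore gives
\[
G_{d_j}\{X^j\}=E^+\{f_j\}*E^-\{-f_{j+1}\}.
\]
When $x=y$, the function $f$ in Lemma~\ref{lemm:Macdonald} is odd, and the lemma gives $E^+*E^-\{-1\}=\mathbf 1$. As $E^+$ is invertible, also $E^-\{-1\}*E^+=\mathbf 1$. Thus $E^-\{-f_j\}*E^+\{f_j\}=\mathbf 1$, and the product in \eqref{eq:product} equals $E^+\{f_1\}*E^-\{-f_{M+1}\}$.

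By assumption $d_{M+1}=d_1=b$. So the last expression is $\Sigma_f\{\psi\}$, where
\[
f(u)=\frac{[1+u]^M}{[2u]},\qquad \psi(u)=X(u)\,[b+1-u]\,[1+u]^{1-M}.
\]
We have $\psi(0)=[b+1]=[a+1]$. Taylor expansion of \eqref{eq:bialternant} shows that $\Sigma_f(u_1,\dots,u_n)$ tends to $\Lambda_{M,n}$. This proves the proposition.
\end{proof}

\section{Evaluation of the determinant for the fixed west boundary}\label{sec:fixed}

\begin{prop}\label{prop:fixed}
If $n=rM/2$ is a positive integer, then $|\Lambda_{M,n}|=[r]!^{\binom M2}B_{r,M}$.
\end{prop}

\begin{proof}
Put $K=M+n-1=hM/2-1$ and
\[
\cD=\{0,1,\dots,M-1\}\cup\{M+1,M+3,\dots,M+2n-1\}.
\]

\emph{Step 1: passing to Fourier modes.} Multiply the functions in \eqref{eq:Lambda} by the even series $([u]/z)^M$. Since $Y=z+O(z^2)$, we obtain
\[
\Lambda_{M,n}=\det_{0\le i,k<n}\bigl(\co{z^{M+2i+1}}Y^{M+k}\bigr)=\det_{d\in\cD,\ 0\le k\le K}\bigl(\co{z^d}Y^k\bigr).
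\]
Let $s=2\sin\gamma$. Then $\cos(sz+\gamma)=\cos\gamma-s^2Y/2$. So for $k\ge1$, the function $\cos k(sz+\gamma)$ is a polynomial in $Y$ of degree $k$ with leading coefficient $\pm s^{2k}/2$. Its coefficient of $z^d$ is $s^dA_{d,k}/d!$, where
\[
A_{d,k}=k^d\cos(k\gamma+d\pi/2)\qquad(\text{with }0^0=1).
\]
We have $\sum_{d\in\cD}d-K(K+1)=-(r+1)\binom M2$. Moreover $\prod_{j=1}^{h-1}2\sin j\gamma=h$, so $s^{-(r+1)}=[r]!/h$. Therefore
\begin{equation}\label{eq:Fourier}
|\Lambda_{M,n}|=2^K\Bigl(\frac{[r]!}{h}\Bigr)^{\binom M2}\frac{|\det A|}{\prod_{d\in\cD}d!}.
\end{equation}

\emph{Step 2: the matrix $A$ is block triangular.} Up to a sign depending only on $d$, the entry $A_{d,k}$ equals
\[
k^d\cos\bigl((hM/2-k)\gamma\bigr)\quad\text{if }d\equiv M\pmod 2,\qquad k^d\sin\bigl((hM/2-k)\gamma\bigr)\quad\text{otherwise}.
\]
Let $\ell=\lfloor M/2\rfloor$, let $\cK_0=\{hM/2-hj:1\le j\le\ell\}$, and let $\cK_1=\{0,\dots,K\}\setminus\cK_0$. There are exactly $\ell$ rows of the first kind, and the rows of the second kind vanish in the $\ell$ columns $\cK_0$. So $A$ is block triangular.

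After removing a common factor from each row and column, both diagonal blocks are Vandermonde matrices in $k^2$. With $V(S)=\prod_{k<k'\text{ in }S}(k'^2-k^2)$, we get
\[
|\det A|=\Pi\cdot R\cdot V(\cK_0)\,V(\cK_1).
\]
Here $R$ is the product of the elements of $\cK_1$ if $M$ is even, and of $\cK_0$ if $M$ is odd, and
\[
\Pi=\prod_{\substack{1\le j\le hM/2\\ h\nmid j}}|\sin j\gamma|=\Bigl(\frac h{2^{h-1}}\Bigr)^{M/2}=h^{M/2}\,2^{-n-M/2}.
\]

\emph{Step 3: the Vandermonde products.} We have
\[
V(\cK_0)V(\cK_1)=V(\{0,\dots,K\})\,\frac{V(\cK_0)^2}{Q},\qquad Q=\prod_{k\in\cK_0}\ \prod_{\substack{0\le k'\le K\\ k'\ne k}}|k^2-k'^2|,
\]
and $V(\{0,\dots,K\})=\prod_{j=1}^K\frac{(2j)!}2$. The inner product in $Q$ is $(K-k)!\,(K+k)!/2$ for $k>0$, and $K!^2$ for $k=0$. Put $Q_0=\prod_{j=1}^{M-1}(hj-1)!$ and $V_0=h^{\ell(\ell-1)}\prod_{j=0}^{\ell-1}(2j)!$. The remaining quantities are then as follows.
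\[
\renewcommand{\arraystretch}{1.5}
\begin{array}{c|c|c|c}
 & R & V(\cK_0) & Q\\ \hline
M=2\ell & K!\big/\bigl(h^{\ell-1}(\ell-1)!\bigr) & 2^{1-\ell}\,V_0 & 2^{1-\ell}\,K!\,Q_0\\
M=2\ell+1 & (h/2)^\ell\prod_{j=0}^{\ell-1}(2j+1) & V_0 & 2^{-\ell}\,Q_0
\end{array}
\]
In both cases,
\[
\frac{R\,V(\cK_0)^2}{Q}=\frac{h^{\binom{M-1}2}}{Q_0}\prod_{d=0}^{M-2}d!.
\]
Substitute this into \eqref{eq:Fourier}. The factorials $d!$ with $d\le M-2$ cancel, which leaves $\prod_{j=0}^n(M+2j-1)!$ in the denominator. The exponent of $2$ is $K-n-M/2=M/2-1$. The exponent of $h$ is $M/2+\binom{M-1}2-\binom M2=1-M/2$. This is the asserted formula.
\end{proof}

\section{Proofs of the main results}\label{sec:proofs}

\begin{proof}[Proof of Theorem~\ref{theo:main}]
This is the case $c=1$ of Theorem~\ref{theo:abc}, in which $\tau=[a+1]$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{theo:converse}]
Condition (a) is sufficient by Theorem~\ref{theo:main}. Under condition (b), Lemma~\ref{lemm:generic} gives $UF=WF$. Then $Z=F$ follows from \eqref{eq:transfer} by induction on $n$.

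Conversely, rescale so that $\alpha_1+\beta_1=w_1=1$, and apply Proposition~\ref{prop:unique}. If no $w_m$ vanishes, part (2) gives (b). In this case part (1) shows that $\alpha$ and $\beta$ cannot both have finite support.

Otherwise, let $r\ge1$ be the largest index with $w_r>0$. Then \eqref{eq:generic} holds for $m\le r+1$. If $\eta\le1/4$, induction gives $\epsilon_j\le1/2$ for all $j$, which contradicts $w_{r+1}=0$. So $\eta=1/(4\cos^2\gamma)$ for some $\gamma\in(0,\pi/2)$, and
\[
w_m=\frac{\sin(m+1)\gamma}{(2\cos\gamma)^m\sin\gamma}\qquad(m\le r+1).
\]
Since $w_0,\dots,w_r>0$ and $w_{r+1}=0$, we have $\gamma=\pi/(r+2)$.

As $a$ runs through the real interval from $0$ to $r$, the quotient $[a]/([2][a+1])$ increases from $0$ to $1$. So it equals $p$ for some real $a$ with $0<a<r$, and \eqref{eq:eps} holds for this $a$. If $a$ were not an integer, \eqref{eq:eps} would give $\alpha_{\lceil a\rceil+1}<0$. Hence $a$ and $b=r-a$ are positive integers. As in the proof of Lemma~\ref{lemm:generic}, the weights agree with a rescaling of \eqref{eq:weights} up to index $r+1$. All three sequences vanish at that index, and hence beyond it. This is case (a).
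\end{proof}

\begin{proof}[Proof of Corollary~\ref{coro:20V}]
Let $a=b=c=1$, so that $I$ and $U$ have entries in $\{0,1\}$. Give an edge the flow $1$ if it points east, southeast or south, and the flow $0$ otherwise. The ice rule then says that the flow is conserved. By the description of $I$ and $U$ in Section~\ref{sec:objects}, an ice configuration with west boundary $\bk$ enters and leaves column $i$ at heights between $2-i$ and $M$. So outside the quadrangle it consists only of the $n$ vertical rays to the south. The $20$V configurations are therefore the sequences of multisets counted by $(IU)^n(\bk,\emptyset)$.

Put $\widehat W(\mu)=\sqrt2^{\,|\mu|}W(\mu)$. This is the number of ways to mark the distinct values of $\mu$ if $\mu$ has no three equal entries, and it is $0$ otherwise. The marked patterns are thus the objects counted by $(I\widehat W)^n(\bk,\emptyset)$. Since $\tau=\sqrt2$, Proposition~\ref{prop:commute} becomes
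\begin{equation}\label{eq:move}
UI\widehat W=\widehat WIU .
\end{equation}

We make \eqref{eq:move} bijective. Fix $\lambda,\mu$ for which the $(\lambda,\mu)$ entry is non-zero. By \eqref{eq:UI} and \eqref{eq:IU}, on either side the heights $t_j$ of the intermediate multiset are chosen independently, each from one value or from two consecutive values. Encode an object on either side as a binary word. First, for each $j$ with two choices, in increasing order of $j$, write $0$ for the smaller choice and $1$ for the larger. Then append the marks, read from left to right. On each side this is a bijection onto all binary words of some length. By \eqref{eq:move} the two lengths are equal, and we match the objects that have the same word.

Now treat the letters $U$ in $(IU)^n$ one at a time, starting from the right. Applying the bijection for \eqref{eq:move} $j$ times turns a final segment $U(I\widehat W)^j$ into $(\widehat WI)^jU$. The last $U$ acts on the empty multiset and can be replaced by $\widehat W$, which gives $\widehat W(I\widehat W)^j$. Doing this for $j=0,1,\dots,n-1$ turns $(IU)^n$ into $(I\widehat W)^n$ by $\binom n2$ bijective moves.
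\end{proof}

\begin{proof}[Proof of Theorem~\ref{theo:free}]
Put $t=\tan(\gamma u)/\tan\gamma$. This is an odd power series in $z$ with leading term $z\cos\gamma$. So the determinant \eqref{eq:Lambda} is $(\cos\gamma)^{n^2}$ times the same determinant with $\co{t^{2i+1}}$ in place of $\co{z^{2i+1}}$. We have
\[
[1+u]=(1+t)\cos\gamma u,\qquad Y(u)=\frac{t+t^2}{(1+\theta t^2)\cos\gamma}.
\]
Multiplying all functions by the even series $(1+\theta t^2)^{n-1}(\cos\gamma u)^{-M}$ gives
\[
\Lambda_{M,n}=(\cos\gamma)^{\binom{n+1}2}\det_{0\le i,k<n}\Bigl(\co{t^{2i+1}}(1+t)^M(t+t^2)^k(1+\theta t^2)^{n-1-k}\Bigr).
\]
Since $1+\theta t^2=(1-\theta t)+\theta(t+t^2)$, unitriangular column operations replace $1+\theta t^2$ by $1-\theta t$. The formula now follows from Proposition~\ref{prop:free}.

For $n=2$, the determinant in the theorem is $M(M^2+3M-1-3\theta)/3$. If the quadratic factor has a rational root, then $\theta$ is rational, and so is $\cos(2\pi/h)=(1-\theta)/(1+\theta)$. For $h\ge5$ this happens only when $h=6$. In that case the quadratic factor is $M^2+3M-2$, whose discriminant is $17$.
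\end{proof}

\begin{proof}[Proof of Theorem~\ref{theo:fixed}]
We have $n=d_1+\dots+d_M$. So the only non-zero term in $Z^{\mathrm{free}}_{M,n}$ is $Z(\bk)$, with coefficient $1$. Since $Z(\bk)\ge0$, the theorem follows from Propositions~\ref{prop:free} and~\ref{prop:fixed}.
\end{proof}

\end{document}
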